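\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\fg{\mathfrak g}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cR{\mathcal R}
\newcommand\bbC{\mathbb C}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand{\uqg}{U_q(\fg)}
\newcommand{\ext}{\Lambda}
\newcommand{\low}{\mathrm{low}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
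\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\title{Exceptional parameters for quantum symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study how the quantum symmetric and exterior algebras of a finite-dimensional $\uqg$-module depend on $q$.
  Chirvasitu and Tucker-Simmons proved that these algebras are commutative for the coboundary structure when $q$ is transcendental, and expected the same for every $q>0$.
  We show that, for each module, commutativity holds for all but finitely many non-roots of unity $q$, and that it can fail only if $(q+1)/(q-1)$ is an algebraic integer.
  We also show that it does fail, for every $\fg$ and, as $\fg$ varies, on a dense set of positive $q$.
  Finally, we extend their identity between the quantum symmetric and exterior cubes to all non-roots of unity, and disprove two conjectures of Zwicknagl about the individual cubes.
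\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The symmetric and exterior algebras of a module over a complex semisimple Lie algebra $\fg$ are defined by means of the tensor flip, which is not a morphism of $\uqg$-modules.
Berenstein and Zwicknagl \cite{BZ08} replaced the flip by a normalized braiding, and so attached quadratic algebras $S_q(V)$ and $\ext_q(V)$ to each finite-dimensional $\uqg$-module $V$.
These are usually smaller than their classical counterparts.
An early example is due to Rossi-Doria \cite{Ros99}, and Zwicknagl \cite{Zwi09} classified the simple modules for which no collapsing occurs.
For simple $U_q(\fsl_2)$-modules and generic $q$, the graded components were computed in \cite{BZ08,Zwi10}.

Chirvasitu and Tucker-Simmons \cite{CT14} proved two theorems about arbitrary $V$, both for transcendental $q>0$.
The first \cite[Theorem 4.2]{CT14} says that $S_q(V)$ and $\ext_q(V)$ are commutative with respect to the coboundary structure on the module category, and are therefore enveloping commutative algebras of $V$.
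The second \cite[Theorem 5.1]{CT14} says that
\begin{equation}
  \label{eq:cubes}
  S^3_qV-\ext^3_qV=S^3V-\ext^3V
\end{equation}
in the Grothendieck group.
They expected both results to hold for all positive $q$.
We show that this is true of the second and false of the first, and that the first survives outside a finite set of parameters depending on $V$.
We allow $q$ to be any nonzero complex number that is not a root of unity.

The paper is arranged in the following way.

Section \ref{sec:notation} fixes conventions and proves two facts about the coboundary operators: a non-archimedean estimate, and symmetry with respect to a bilinear form.

In Section \ref{sec:three} we give an exact criterion.
For given $\fg$ and $q$, all quantum symmetric and exterior algebras are commutative if and only if $-1$ is never an eigenvalue of the coboundary operator $\sigma_{W\otimes W,W}$ on a tensor cube.

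Section \ref{sec:positive} contains our main positive result, Theorem \ref{thm:positive}.
For each $V$ there are only finitely many $q$ at which $S_q(V)$ or $\ext_q(V)$ is not commutative, and for each of them $(q+1)/(q-1)$ is an algebraic integer.
The method of \cite{CT14} treats one degree at a time, which leaves room for countably many exceptions.
We obtain finiteness by showing that finitely many degrees control all the others.

In Section \ref{sec:negative} we show that exceptions occur.
For example, neither algebra is commutative when
\[ \fg=\fsl_{10},\qquad V=V_{\omega_1+\omega_3+\omega_5+\omega_7+\omega_9},\qquad q+q^{-1}=1+\sqrt5 . \]
By Theorem \ref{thm:negative}, similar examples give a dense subset of $(0,\infty)$, and every $\fg$, including $\fsl_2$, has infinitely many exceptional $q>0$.
We do not determine exactly which $q$ with $(q+1)/(q-1)$ integral are exceptional for some module.

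In Section \ref{sec:groth} we prove \eqref{eq:cubes} for every non-root of unity.
In \cite{CT14} and \cite[\S 3.6.5]{TS13} this identity is offered as evidence for a conjecture of Zwicknagl \cite[Conjecture 7.3]{Zwi09}, according to which the two cubes of a simple module over a simple Lie algebra have no common constituent.
We show that the conjecture fails for every simple $\fg$ of rank at least two.
We also disprove \cite[Conjecture 7.1]{Zwi09}, which describes $S_q(V)$ as a flat deformation of a Poisson closure.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{The quantum group and its modules}
\label{sec:uqg}

Let $\fg\ne0$ be a complex semisimple Lie algebra with simple roots $\alpha_i$, fundamental weights $\omega_i$, weight lattice $\cP$ and root lattice $\cQ$.
The invariant form is scaled so that $(\alpha\mid\alpha)=2$ for the short roots of each simple factor.
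Thus $(\cP\mid\cQ)\subseteq\bbZ$, and $(\beta\mid\beta)\in2\bbZ$ for $\beta\in\cQ$.
Put $d_i=(\alpha_i\mid\alpha_i)/2$ and $c_\lambda=(\lambda\mid\lambda+2\rho)$, where $2\rho$ is the sum of the positive roots.
If $\mu<\lambda$ are dominant, then $c_\lambda-c_\mu$ is a positive integer.

The parameter $q$ ranges over
\[ \Omega=\{1\}\cup\{q\in\bbC^\times : q\text{ is not a root of unity}\}. \]
Fractional powers of $q$ refer to a fixed logarithm, which is real if $q>0$.
As in \cite{CT14}, the algebra $U=\uqg$ has generators $E_i,F_i,K_i^{\pm1}$, with
\[ \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad \Delta(K_i)=K_i\otimes K_i. \]
For $q=1$ we mean the enveloping algebra of $\fg$.
A \emph{module} is a finite-dimensional module of Type 1.
Every module is a direct sum of simple modules $V_\lambda$, whose characters do not depend on $q$.
References for the standard facts in this section are \cite{CP95,Jan96,KS97,Lus10}.

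\begin{conv}
  \label{conv:bases}
  Let $\nu$ be an indeterminate.
  In each simple $U_\nu(\fg)$-module $V_\lambda$ we fix a weight basis whose $\bbZ[\nu^{\pm1}]$-span is stable under Lusztig's integral form.
  Setting $\nu=q$ gives the module $V_\lambda$ for any $q\in\Omega$.
  Direct sums and tensor products carry the induced bases.
  In this way a module is regarded as one vector space on which $\uqg$ acts for all $q\in\Omega$, as in \cite[\S 4.1]{CT14}.
\end{conv}

\subsection{Braidings}
\label{sec:braidings}

The braiding is $\cR_{X,Y}=\tau\,\Pi\,\Theta: X\otimes Y\to Y\otimes X$.
Here $\tau$ is the flip, $\Pi$ multiplies a tensor $x\otimes y$ of weight vectors by $q^{(\wt x\mid\wt y)}$, and $\Theta$ is an ordered product over the positive roots:
\begin{equation}
  \label{eq:theta}
  \Theta=\prod_{\beta}\ \sum_{n\ge0}q_\beta^{n(n-1)/2}(q_\beta-q_\beta^{-1})^n\,[n]_{q_\beta}!\;F_\beta^{(n)}\otimes E_\beta^{(n)},\qquad q_\beta=q^{(\beta\mid\beta)/2}.
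\end{equation}
The divided powers of the root vectors lie in the integral form, so the matrix entries of $\Theta-1$ lie in $(q-q^{-1})\bbZ[q^{\pm1}]$.
Moreover
\begin{equation}
  \label{eq:hw}
  \cR_{X,Y}(x\otimes y)=q^{(\wt x\mid\wt y)}\,y\otimes x\qquad\text{if $y$ is a highest weight vector.}
\end{equation}
The vectors $x\otimes y$ in \eqref{eq:hw} generate $X\otimes Y$ under the $F_i$, because
\begin{equation}
  \label{eq:generate}
  x\otimes F_iy'=F_i(x\otimes y')-F_ix\otimes K_i^{-1}y'.
\end{equation}

Let $\xi$ be the natural automorphism that acts on $V_\lambda$ by $q^{c_\lambda/2}$.
The full twist on $X_1\otimes\dots\otimes X_k$, in which each pair of strands crosses twice, equals
\begin{equation}
  \label{eq:twist}
  \xi^2_{X_1\otimes\dots\otimes X_k}\,(\xi_{X_1}\otimes\dots\otimes\xi_{X_k})^{-2}.
\end{equation}
For $k=2$ the full twist is $\cR_{Y,X}\cR_{X,Y}$.

\subsection{The coboundary structure}
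\label{sec:coboundary}

Drinfeld's coboundary operators \cite[\S 3]{Dri89} are the natural isomorphisms
\[ \sigma_{X,Y}=\xi_{Y\otimes X}^{-1}\,\cR_{X,Y}\,(\xi_X\otimes\xi_Y). \]
They satisfy $\sigma_{Y,X}\sigma_{X,Y}=1$, and $\sigma(x\otimes y)=y\otimes x$ for highest weight vectors $x,y$.
For $q>0$ they are the unitary parts of the braidings, which is the definition used in \cite{CT14}.

Fix a module $V$ and put $T_n=V^{\otimes n}$.
Let $\cR_i$ and $\sigma_i$ denote $\cR_{V,V}$ and $\sigma_{V,V}$ acting in the factors $i,i+1$.
If $H_n$ is the half twist on $T_n$, then the cactus group element $s_{1,n}$ of \cite{HK06} acts as $s_n=\xi_{T_n}^{-1}H_n\,\xi_V^{\otimes n}$.
We have
\begin{equation}
  \label{eq:cactus}
  s_n^2=1,\qquad s_n\sigma_is_n=\sigma_{n-i},\qquad s_{i+j}=\sigma_{T_i,T_j}(s_i\otimes s_j).
\end{equation}
On $T_3$ we write
\[ a=\sigma_1,\qquad s=s_3,\qquad b=\sigma_2=sas,\qquad \psi=\psi_V=\sigma_{V\otimes V,V}=sa. \]

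\subsection{Dependence on the parameter}

Given a non-archimedean absolute value, we write $\|\cdot\|$ for the largest absolute value of an entry of a matrix.
This norm is ultrametric and submultiplicative.
The next lemma runs Drinfeld's power series construction of $\sigma$ in such a norm.

\begin{lem}
  \label{lem:estimate}
  Let $X$ and $Y$ be modules.
  \begin{enumerate}[(a)]
  \item The entries of $\sigma_{X,Y}$ are given by elements of $\bbQ(\nu)$ without poles in $\Omega$, and $\sigma_{X,Y}=\tau$ at $q=1$.
  \item Let $q\in\Omega\setminus\{1\}$ or $q=\nu$.
    If $|\cdot|$ is a non-archimedean absolute value on $\bbQ(q)$ with $|q-1|<|2|$, then $\|\sigma_{X,Y}-\tau\|\le|q-1|$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We may assume that the weights of $X$ lie in one coset of $\cQ$, and likewise for $Y$.
  Choose $r\in\bbQ$ such that $(\mu\mid\mu')\in r+\bbZ$ for all weights $\mu$ of $X$ and $\mu'$ of $Y$.
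  The diagonal entries of $\Pi'=q^{-r}\Pi$ are integer powers of $q$, and $M=q^{-2r}\cR_{Y,X}\cR_{X,Y}$ has entries in $\bbZ[q^{\pm1}]$.
  By \eqref{eq:twist}, $M$ acts on a constituent $V_\kappa\subseteq V_\lambda\otimes V_\mu$ by $q^{2k}$, where
  \[ k=\tfrac12(c_\kappa-c_\lambda-c_\mu)-r. \]
  This is an integer, since $\lambda+\mu-\kappa\in\cQ$.
  For $q\ne1$ we therefore have $\sigma_{X,Y}=\tau\Pi'\Theta N$, where $N$ acts by $q^{-k}$ on the $q^{2k}$-eigenspace of $M$.
  Lagrange interpolation expresses $N$ as a polynomial in $M$ whose coefficients are rational in $q$ and have no poles in $\Omega\setminus\{1\}$.
  This proves (a) away from $q=1$.

  For (b), put $\delta=|q-1|$.
  Then $|q|=1$ and $|q^2-1|=|2|\delta$, so
  \[ \|\Pi'-1\|\le\delta,\qquad \|\Pi'^2-1\|\le|2|\delta,\qquad \|\Theta-1\|\le|2|\delta. \]
  Replacing both occurrences of $\Theta$ in $M$ by $1$ gives $\Pi'^2$.
  Hence $\|M-1\|\le|2|\delta$, and $Z=(1-M)/4$ satisfies $\|Z\|\le\delta/|2|<1$.
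  The series $N'=\sum_{j\ge0}\binom{2j}{j}Z^j$ converges over the completion of $\bbQ(q)$, and $N'^2M=1$.
  Since $\binom{2j}{j}$ is even for $j\ge1$, we have $\|N'-1\|\le\delta$.
  On the $q^{2k}$-eigenspace of $M$, the operator $N'$ is thus a scalar $\pm q^{-k}$ within distance $\delta$ of $1$.
  The sign is $+$, because $|-q^{-k}-1|=|2|>\delta$.
  So $N=N'$, and (b) follows.

  Applying (b) to the $(\nu-1)$-adic absolute value on $\bbQ(\nu)$ gives the rest of (a).
\end{proof}

\begin{rem}
  \label{rem:trace}
  The trace of $a$, $b$ or $s$ on a weight space of $T_3$ is a rational function of $q$ with integer values, so it is constant.
  The same holds on any invariant subspace with a basis that depends rationally on $q$.
\end{rem}

\subsection{Bilinear forms}

For complex $q$, the following form replaces the inner product of \cite{CT14}.

\begin{lem}
  \label{lem:form}
  Let $q\in\Omega$.
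  Each module $V$ has a nondegenerate symmetric bilinear form such that, for the product form on $T_n$, distinct weight spaces are orthogonal and the operators $\sigma_i$ and $s_n$ are symmetric.
\end{lem}

\begin{proof}
  The case $q=1$ is clear.
  Otherwise, the assignment $E_i\mapsto K_iF_i$, $F_i\mapsto E_iK_i^{-1}$, $K_i\mapsto K_i$ defines a linear anti-involution of $U$ that respects $\Delta$.
  Each simple module has a nondegenerate symmetric form which is contravariant for it, and direct sums and tensor products of such forms are contravariant.
  Hence distinct weight spaces and distinct isotypic components are orthogonal, $\xi$ is symmetric, and transposes of module maps are module maps.

  A highest weight vector $y\in Y$ is orthogonal to every $F_iY$.
  By \eqref{eq:theta}, for weight vectors $x,x'\in X$ and $y'\in Y$ we get
  \[ \langle x\otimes y,\cR_{Y,X}(y'\otimes x')\rangle=q^{(\wt x\mid\wt y)}\langle x,x'\rangle\langle y,y'\rangle. \]
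  So $\cR_{Y,X}^{T}$ and $\cR_{X,Y}$ agree on the generating vectors \eqref{eq:hw}, and are equal.
  It follows that $\sigma_{Y,X}^T=\sigma_{X,Y}$.
  By \eqref{eq:cactus} and induction, $s_n^T=s_n^{-1}=s_n$.
\end{proof}

\begin{lem}
  \label{lem:index}
  Let $x,y$ be involutions of a finite-dimensional vector space $W$ that are symmetric for a nondegenerate symmetric bilinear form, and let $X_\pm,Y_\pm$ be their eigenspaces.
  Then
  \[ \dim(X_+\cap Y_+)-\dim(X_-\cap Y_-)=\tfrac12(\tr x+\tr y). \]
\end{lem}

\begin{proof}
  We have $X_-\cap Y_-=(X_++Y_+)^\perp$.
  So the left side is $\dim X_++\dim Y_+-\dim W$.
\end{proof}

\section{Commutativity is decided by tensor cubes}
\label{sec:three}

For a module $V$ and a sign $\varepsilon=\pm1$, put
\[ J_n=\sum_{i=1}^{n-1}\ran(1-\varepsilon\sigma_i),\qquad A_n=T_n/J_n,\qquad A=\bigoplus_{n\ge0}A_n. \]
The algebra $A$ is $S_q(V)$ if $\varepsilon=1$ and $\ext_q(V)$ if $\varepsilon=-1$.
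The submodule $J_n^\perp=\bigcap_i\ker(\sigma_i-\varepsilon)$ is denoted by $S_q^nV$ or $\ext_q^nV$ respectively.
By Lemma \ref{lem:form} it has the same character as $A_n$, so the two are isomorphic.

\begin{dfn}[{\cite[Definition 4.1]{CT14}}]
  Let $m$ be the multiplication of $A$, and let $\gamma$ act on $A_i\otimes A_j$ as $\varepsilon^{ij}\sigma_{A_i,A_j}$.
  The algebra $A$ is \emph{commutative in degree $n$} if $m\gamma=m$ on $A_i\otimes A_j$ whenever $i+j=n$, and \emph{commutative} if this holds for all $n$.
\end{dfn}

For $\varepsilon=-1$ this is commutativity in the category of super-representations, with $V$ odd.
By naturality of $\sigma$, a morphism from $V$ to a commutative algebra extends uniquely to $A$ \cite[\S 4.2]{CT14}.
Thus $A$ is the enveloping commutative algebra of $V$ exactly when it is commutative.

\begin{thm}
  \label{thm:criterion}
  Fix $\fg$ and $q\in\Omega$.
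  \begin{enumerate}[(a)]
  \item For either sign $\varepsilon$, the algebra $A$ is commutative in degree three if and only if $-1$ is not an eigenvalue of $\psi_V$.
  \item For either sign $\varepsilon$, the algebra $A$ is commutative for every module $V$ if and only if there is no module $W$ such that $-1$ is an eigenvalue of $\psi_W$.
  \end{enumerate}
\end{thm}

As in \cite{CT14}, we express commutativity through the cactus group.
By \eqref{eq:cactus}, the operators $\varepsilon^{n(n-1)/2}s_n$ preserve $J_n$ and induce an involutive module map $\bar s$ of $A$.
It is the identity in degrees at most two, and
\begin{equation}
  \label{eq:anti}
  \bar s\,m=m\,\gamma\,(\bar s\otimes\bar s).
\end{equation}

\begin{lem}
  \label{lem:reversal}
  The algebra $A$ is commutative in all degrees up to $D$ if and only if $\bar s=1$ in these degrees, if and only if
  \begin{equation}
    \label{eq:span}
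    T_n=J_n+\ran\bigl(1+\varepsilon^{n(n-1)/2}s_n\bigr)\qquad\text{for all }n\le D.
  \end{equation}
\end{lem}

\begin{proof}
  The first equivalence follows from \eqref{eq:anti} by induction on the degree, as $A_n=A_1A_{n-1}$.
  The second holds because an involution $\bar s$ is the identity precisely when $1+\bar s$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
  (a) Since $b=sas$, the orthogonal complement of $J_3+\ran(1+\varepsilon s)$ is
  \[ Z_\varepsilon=\ker(a-\varepsilon)\cap\ker(s+\varepsilon). \]
  So $A$ is commutative in degree three if and only if $Z_\varepsilon=0$.
  The space $\ker(\psi+1)=\ker(a+s)$ is stable under $a$, because $a\psi a=\psi^{-1}$.
  It therefore equals $Z_{1}\oplus Z_{-1}$.
  Lemma \ref{lem:index}, applied to $a$ and $-s$, gives
  \[ \dim Z_1-\dim Z_{-1}=\tfrac12(\tr a-\tr s). \]
  This vanishes at $q=1$, where $a$ and $s$ are transpositions, and hence for all $q$ by Remark \ref{rem:trace}.

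  (b) One implication follows from (a).
  For the other, suppose that $A$ is not commutative, and let $n\ge3$ be the least degree in which $\bar s\ne1$.
  Choose a nonzero functional $f$ on $A_n$ with $f\bar s=-f$.
  By \eqref{eq:anti}, $fm\gamma=-fm$ on $A_i\otimes A_j$ when $i,j\ge1$ and $i+j=n$.
  For positive $i,j,k$ with sum $n$, let $g_{ijk}$ be the nonzero functional $x\otimes y\otimes z\mapsto f(xyz)$ on $A_i\otimes A_j\otimes A_k$.
  Naturality of $\sigma$ gives
  \[ g_{kij}\circ\sigma_{A_i\otimes A_j,A_k}=-\varepsilon^{k(i+j)}g_{ijk}. \]
  Put $W=X\oplus Y\oplus Z$, where $X,Y$ are copies of $A_1$ and $Z=A_{n-2}$.
  Then $\psi=\psi_W$ cyclically permutes $X\otimes Y\otimes Z$, $Z\otimes X\otimes Y$ and $Y\otimes Z\otimes X$.
  Applying the last formula three times, we get $g\psi^3=-g$ for $g=g_{1,1,n-2}$, since the total exponent of $\varepsilon$ is even.
  So there is a nonzero $w\in X\otimes Y\otimes Z$ with $\psi^3w=-w$.
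  The vector $w-\psi w+\psi^2w$ is nonzero, and $\psi$ multiplies it by $-1$.
\end{proof}

\section{Quantum symmetric algebras are almost always commutative}
\label{sec:positive}

We call $q\in\Omega$ \emph{exceptional} for $V$ if $S_q(V)$ or $\ext_q(V)$ is not commutative.
At all other parameters, both are enveloping commutative algebras.

\begin{thm}
  \label{thm:positive}
  Let $V$ be a module.
  \begin{enumerate}[(a)]
  \item Only finitely many $q\in\Omega$ are exceptional for $V$.
  \item If $q$ is exceptional for $V$, then $(q+1)/(q-1)$ is an algebraic integer.
  \end{enumerate}
\end{thm}

Part (b) does not depend on $\fg$ or $V$.
Besides the transcendental parameters of \cite[Theorem 4.2]{CT14}, it covers every rational $q\in\Omega$ not of the form $1+2/n$ with $n\in\bbZ$, and in particular every integer $q\ge4$.
Part (a) requires some work on highest weight vectors.

\subsection{Generation by highest weight vectors}

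The proof of the next lemma uses the filtration by highest weights that is familiar from classical invariant theory \cite{Pop86,Gro97}.

\begin{lem}
  \label{lem:straighten}
  Let $q\in\Omega\setminus\{1\}$ and $A=S_q(V)$.
  Let $u_1,\dots,u_r\in A$ be pairwise commuting highest weight vectors, homogeneous of degrees between $1$ and $D$.
  If the monomials of degree $n$ in the $u_i$ generate the module $A_n$ for all $n\le2D$, then they do so for all $n$.
\end{lem}

\begin{proof}
  Let $\lambda_i$ be the weight of $u_i$, and let $W_i=Uu_i\cong V_{\lambda_i}$.
  For a word $\bi=(i_1,\dots,i_k)$ put
  \[ u_\bi=u_{i_1}\cdots u_{i_k},\qquad W_\bi=W_{i_1}\cdots W_{i_k},\qquad \lambda_\bi=\lambda_{i_1}+\dots+\lambda_{i_k}, \]
  and define the degree of $\bi$ to be the sum of the degrees of the $u_{i_l}$.
  The module $Uu_\bi\subseteq W_\bi$ is zero or simple of highest weight $\lambda_\bi$.
  The $W_\bi$ span $A$, since they span $A_1$.

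  Fix a degree $n$ and a weight $\kappa$.
  Let $L$ be the sum of the modules $W_\bj$ over the words $\bj$ of degree $n$ with $\lambda_\bj<\kappa$.
  We claim that
  \begin{equation}
    \label{eq:claim}
    W_\bi\subseteq Uu_\bi+L\qquad\text{if $\bi$ has degree $n$ and $\lambda_\bi=\kappa$.}
  \end{equation}
  There are finitely many words of degree $n$, so the lemma follows from \eqref{eq:claim} by induction on $\kappa$.

  Consider the module map
  \[ m\,\cR_{W_i,W_j}-q^{(\lambda_i\mid\lambda_j)}m\colon W_i\otimes W_j\to A. \]
  It kills $u_i\otimes u_j$, by \eqref{eq:hw} and because $u_iu_j=u_ju_i$.
  So all constituents of its image have highest weight less than $\lambda_i+\lambda_j$.
  The image lies in degree at most $2D$.
  By hypothesis, it is therefore contained in a sum of modules $Uu_\bj\subseteq W_\bj$ of the same degree with $\lambda_\bj<\lambda_i+\lambda_j$.

  Now let $\bi$ be as in \eqref{eq:claim}, and let $p_\bi\colon W_{i_1}\otimes\dots\otimes W_{i_k}\to A_n/L$ be induced by multiplication.
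  Let $\bi'$ be obtained from $\bi$ by exchanging the letters in places $l$ and $l+1$.
  By the previous paragraph,
  \[ p_{\bi'}\,\cR_l=q^{(\lambda_{i_l}\mid\lambda_{i_{l+1}})}\,p_\bi, \]
  where $\cR_l$ braids the corresponding factors.
  Composing $p_\bi$ with the full twist therefore multiplies it by $q^e$, where
  \[ e=2\sum_{l<l'}(\lambda_{i_l}\mid\lambda_{i_{l'}})=c_\kappa-\sum_lc_{\lambda_{i_l}}. \]
  By \eqref{eq:twist}, the full twist acts on a constituent $V_\mu$ by $q^{e+c_\mu-c_\kappa}$.
  This differs from $q^e$ if $\mu<\kappa$, since $q$ is not a root of unity.
  So $p_\bi$ vanishes on all constituents except the one generated by $u_{i_1}\otimes\dots\otimes u_{i_k}$, which proves \eqref{eq:claim}.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
  (a) We use the following observation.
  Suppose that finitely many vectors of $T_n$ have coordinates that are rational in $q$ without poles in $\Omega$, and that they span $T_n$ at $q=1$.
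  Then some maximal minor is a nonzero rational function, so they span $T_n$ for all but finitely many $q$.
  By Lemmas \ref{lem:estimate} and \ref{lem:reversal}, it follows that for each $D$ the algebra $A$ is commutative up to degree $D$ for all but finitely many $q$.

  For $\varepsilon=-1$ and $d=\dim V$, the observation also gives $J_{d+1}=T_{d+1}$ for all but finitely many $q$.
  Then $\ext_q(V)$ vanishes above degree $d$, and we are done.

  Let $\varepsilon=1$.
  By the Had\v ziev--Grosshans theorem \cite[\S 9]{Gro97}, the subalgebra of the classical algebra $S(V)$ killed by the $E_i$ is finitely generated.
  Choose finitely many generators that are homogeneous weight vectors of positive degree, defined over $\bbQ$, and let $D$ be their largest degree.
  Lift them to highest weight vectors in the tensor algebra by symmetrization.

  These lifts can be deformed.
  Indeed, consider a weight space of $T_n$ over the principal ideal domain $\bbQ[\nu^{\pm1}]$.
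  The common kernel of the $E_i$ is a direct summand.
  Its rank equals the dimension of the classical kernel, since both are the multiplicity of a simple module in $T_n$.
  So it specializes onto the classical kernel at $\nu=1$.
  We thus obtain homogeneous weight vectors $\tilde u_1,\dots,\tilde u_r$ in the tensor algebra, with Laurent polynomial coordinates, which are killed by the $E_i$ and specialize to our lifts.

  At $q=1$, the space $T_n$ is spanned by $J_n$ and the vectors obtained by applying monomials in the $F_i$ to products of the $\tilde u_j$.
  By the observation, for all but finitely many $q\ne1$ this remains true for all $n\le2D$, and in addition $\bar s=1$ on $A_n$ for $n\le2D$.

  Fix such a $q$, and let $u_j$ be the nonzero images of the $\tilde u_j$ in $A$.
  By \eqref{eq:anti}, we have $\bar s(xy)=\bar s(y)\bar s(x)$ for highest weight vectors $x,y$.
  Hence $u_iu_j=\bar s(u_iu_j)=u_ju_i$, and consequently $\bar s$ fixes every monomial in the $u_j$.
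  By Lemma \ref{lem:straighten} these monomials generate the module $A$.
  So $\bar s=1$, and $A$ is commutative.

  (b) Suppose that $q\ne1$ and that $(q+1)/(q-1)=1+2/(q-1)$ is not an algebraic integer.
  Then $\bbQ(q)$ has a non-archimedean absolute value with $|q-1|<|2|$.
  If $q$ is transcendental, take the $(q-1)$-adic one; otherwise take a finite place at which $2/(q-1)$ is not integral.

  Let $W$ be any module.
  By Lemma \ref{lem:estimate}(b), $\psi_W$ differs by less than $|2|$ in norm from the cyclic permutation of $W^{\otimes3}$.
  Hence $\|\psi_W^3-1\|<|2|$, and
  \[ \psi_W^3+1=2\bigl(1+\tfrac12(\psi_W^3-1)\bigr) \]
  is invertible.
  So $-1$ is not an eigenvalue of $\psi_W$, and Theorem \ref{thm:criterion}(b) applies.
\end{proof}

\section{Quantum symmetric algebras are not always commutative}
\label{sec:negative}

The result of this section shows that the finite set in Theorem \ref{thm:positive}(a) need not be empty, and cannot be chosen independently of $V$.

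\begin{thm}
  \label{thm:negative}
  In each of the following cases, neither $S_q(V)$ nor $\ext_q(V)$ is commutative in degree three.
  \begin{enumerate}[(a)]
  \item $\fg=\fsl_{2k}$ and $V=V_{\omega_1+\omega_3+\dots+\omega_{2k-1}}$, and $q>0$ satisfies
    \[ q+q^{-1}=-\frac1{\cos(j\pi/k)}\qquad\text{with $j$ odd and }\ \frac12<\frac jk<\frac23. \]
    As $j$ and $k$ vary, these $q$ form a dense subset of $(0,\infty)$.
  \item $\fg$ and $i$ are arbitrary, $V=V_{\ell\omega_i}$ with $\ell$ sufficiently large, and $q$ is a suitable number $q(\ell)>1$. One can take $q(\ell)\to1$ as $\ell\to\infty$.
  \end{enumerate}
\end{thm}

The example in the introduction is $(j,k)=(3,5)$.
In view of Theorem \ref{thm:criterion}(a), we have to find the eigenvalue $-1$ of $\psi$.
We do so in tensor and symmetric powers of the Burau representation.
The appearance of that representation and its symmetric powers in $R$-matrices is well known; see \cite{JK11,MW21}.
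Throughout this section $q>0$.

\subsection{Braidings near the highest weight}
\label{sec:near}

For a matrix $M$ with no eigenvalue on the imaginary axis, let $\sgn M$ act as $\pm1$ on the generalized eigenspaces with positive and negative real part.
It depends continuously on $M$, and is real if $M$ is.
On diagonalizable matrices with real spectrum, $\sgn$ commutes with tensor products and symmetric powers.

Let $V=V_\lambda$, and put $R=q^{-(\lambda\mid\lambda)}\cR_{V,V}$.
By \S\ref{sec:coboundary}, the operators $R_1$ and $R_1R_2R_1$ on $T_3$ are obtained from $a$ and $s$ by multiplying by commuting diagonalizable operators with positive eigenvalues.
Hence
\begin{equation}
  \label{eq:sgn}
  a=\sgn R_1,\qquad s=\sgn(R_1R_2R_1).
\end{equation}

Let $I$ index a set of mutually orthogonal simple roots, and let $\lambda=\sum_{i\in I}\ell_i\omega_i$.
The weight spaces of $V$ with weights in $\lambda-\sum_{i\in I}\bbZ_{\ge0}\alpha_i$ span a subspace $V^I$.
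It has the basis $\prod_{i\in I}F_i^{(j_i)}v_\lambda$, $0\le j_i\le\ell_i$, and so is a tensor product over $I$ of simple modules of rank one.
The root vectors $E_\beta$ with $\beta\notin\{\alpha_i:i\in I\}$ kill $V^I$.
By \eqref{eq:theta}, the restriction of $R$ to $V^I\otimes V^I$ is therefore the tensor product of the corresponding rank one operators.

Consider one factor.
Write $\ell=\ell_i$, $p=q^{d_i}$, $t=p^\ell$ and $v_j=F_i^{(j)}v_\lambda$, so that $E_iv_j=[\ell-j+1]_pv_{j-1}$.
For $j+k\le\ell$, formula \eqref{eq:theta} gives
\begin{multline}
  \label{eq:rankone}
  R(v_j\otimes v_k)=t^{-j-k}\sum_{n=0}^kp^{\frac{n(n-1)}2+2(j+n)(k-n)}\begin{bmatrix}j+n\\n\end{bmatrix}_p\\
  \times\prod_{r=1}^n\bigl(tp^{r-k}-t^{-1}p^{k-r}\bigr)\;v_{k-n}\otimes v_{j+n}.
\end{multline}
Let $x_1=v_1\otimes v_0\otimes v_0$, $x_2=v_0\otimes v_1\otimes v_0$ and $x_3=v_0\otimes v_0\otimes v_1$.
In this basis, $R_1$ and $R_2$ act by the Burau matrices
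\[ B_1(t)=\begin{pmatrix}0&t^{-1}&0\\t^{-1}&1-t^{-2}&0\\0&0&1\end{pmatrix},\qquad
   B_2(t)=\begin{pmatrix}1&0&0\\0&0&t^{-1}\\0&t^{-1}&1-t^{-2}\end{pmatrix}. \]
For $t>0$ define $\theta(t)\in(\pi/2,2\pi/3]$ by
\[ \cos\theta(t)=-\frac1{t+t^{-1}}. \]
Then $\theta(t)=\theta(t^{-1})$, and $\theta$ maps $[1,\infty)$ homeomorphically onto $(\pi/2,2\pi/3]$.

\begin{lem}
  \label{lem:burau}
  Let $a=\sgn B_1(t)$, $s=\sgn\bigl(B_1(t)B_2(t)B_1(t)\bigr)$ and $\psi=sa$.
  There is a basis $z_{-1},z_0,z_1$ of $\bbC^3$, continuous in $t>0$, such that
  \[ \overline{z_\eta}=z_{-\eta},\qquad az_\eta=z_{-\eta},\qquad \psi z_\eta=e^{\ii\eta\theta(t)}z_\eta\qquad(\eta=0,\pm1). \]
\end{lem}

\begin{proof}
  Give $\bbR^3$ its standard inner product.
  The vectors $e=x_1-t^{-1}x_2$ and $e'=x_2-t^{-1}x_3$ have the same length, and the angle between them is $\theta(t)$.
  The matrix $B_1$ fixes $e^\perp$ and multiplies $e$ by $-t^{-2}$, and similarly for $B_2$ and $e'$.
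  So $a$ is the reflection in $e^\perp$.

  Let $z_0$ be a unit vector orthogonal to $e$ and $e'$.
  The matrix $H=B_1B_2B_1$ is symmetric, fixes $z_0$ and has negative determinant.
  Hence $s$ is an orthogonal reflection fixing $z_0$.
  The braid relation gives $HB_1=B_2H$ and $HB_2=B_1H$.
  Thus $H^2$ and its positive square root commute with both $B_i$, and $sB_1=B_2s$.
  It follows that $se=\pm e'$.
  The sign is continuous in $t$, and at $t=1$, where $s$ exchanges $x_1$ and $x_3$, it is negative.

  So $s$ is the reflection in $(e+e')^\perp$.
  Since $e$ and $e+e'$ make the angle $\theta(t)/2$, the product $\psi$ is a rotation by $\theta(t)$ about $z_0$.
  Take $z_{\pm1}=u\pm\ii e/\sqrt{1+t^{-2}}$, where $u$ is the appropriate unit vector orthogonal to $z_0$ and $e$.
\end{proof}

Combining these facts, we see that the weight space of $T_3$ of weight $3\lambda-\sum_{i\in I}\alpha_i$, with all $\ell_i\ge1$, has a basis $w_\eta=\bigotimes_{i\in I}z_{\eta_i}$ indexed by $\eta\in\{0,\pm1\}^I$, such that
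\begin{equation}
  \label{eq:eigen}
  aw_\eta=w_{-\eta},\qquad \psi w_\eta=\exp\Bigl(\ii\sum_{i\in I}\eta_i\,\theta(q^{d_i\ell_i})\Bigr)w_\eta.
\end{equation}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
  (a) Take $I=\{1,3,\dots,2k-1\}$ and $\eta=(1,\dots,1)$ in \eqref{eq:eigen}.
  The hypothesis says that $\theta(q)=j\pi/k$, so the eigenvalue is $e^{\ii j\pi}=-1$.
  Density follows from the density of the fractions $j/k$ in $(1/2,2/3)$.

  (b) Let $\ell\ge5$ and $\lambda=\ell\omega_i$.
  Identify the weight space of $T_3$ of weight $3\lambda-5\alpha_i$ with the space of quintic forms in $x_1,x_2,x_3$, by
  \[ v_j\otimes v_k\otimes v_l\mapsto\frac{x_1^jx_2^kx_3^l}{j!\,k!\,l!}. \]
  By \eqref{eq:rankone}, $R_1$ and $R_2$ act there by real matrices $M_1(p,t)$ and $M_2(p,t)$ whose entries are Laurent polynomials independent of $\ell$.
  We now treat $p$ and $t$ as independent variables.
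  At $p=1$ the right side of \eqref{eq:rankone} is
  \[ t^{-j-k}\sum_n\binom{j+n}{n}(t-t^{-1})^n\,v_{k-n}\otimes v_{j+n}. \]
  This is the effect of the substitution $x_1\mapsto t^{-1}x_2$, $x_2\mapsto t^{-1}x_1+(1-t^{-2})x_2$.
  So $M_1(1,t)$ and $M_2(1,t)$ are the fifth symmetric powers of $B_1(t)$ and $B_2(t)$.

  Let $t_0>1$ satisfy $\theta(t_0)=3\pi/5$.
  On a small rectangle $|p-1|\le r$, $|t-t_0|\le r$, the real involutions $a=\sgn M_1$ and $s=\sgn(M_1M_2M_1)$ are defined and continuous.
  We compute them at $p=1$, writing $\theta=\theta(t)$.
  Consider a monomial $z=z_0^{5-j-k}z_1^jz_{-1}^k$ with $n=j-k\ge0$.
  By Lemma \ref{lem:burau},
  \[ az=\bar z,\qquad sz=e^{-\ii n\theta}\bar z. \]
  If $n=0$, then $z$ is real and fixed by $a$ and $s$.
  If $n>0$, then the plane spanned by $\re z$ and $\im z$ is invariant.
  It meets $\ker(a-1)$ in the line through $\re z$, and meets $\ker(s+1)$ in the line through
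  \[ \im\bigl(e^{\ii n\theta/2}z\bigr)=\sin(n\theta/2)\re z+\cos(n\theta/2)\im z. \]
  In particular, $\ker(a-1)$ and $\ker(s+1)$ have complementary dimensions, and this persists on the rectangle.

  Choose continuous real bases of these two kernels on the rectangle, and let $\delta(p,t)$ be the determinant of their union.
  By the computation above, $\delta(1,t)$ is a nowhere vanishing continuous function times
  \[ \prod_{j>k\ge0,\ j+k\le5}\cos\bigl((j-k)\theta(t)/2\bigr). \]
  The factor with $(j,k)=(5,0)$ changes sign at $t_0$, and no other factor vanishes there.
  So, if $r$ is small enough, $\delta(1,t_0-r)$ and $\delta(1,t_0+r)$ have opposite signs.

  For large $\ell$, the same is then true of $\delta(t^{1/\ell},t)$ at $t=t_0\pm r$.
  Hence $\delta(t_\ell^{1/\ell},t_\ell)=0$ for some $t_\ell$ in between.
  Put $q(\ell)=t_\ell^{1/(d_i\ell)}$.
  By \eqref{eq:sgn}, at this parameter there is a nonzero $w\in T_3$ with $aw=w$ and $sw=-w$.
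  Thus $\psi w=-w$.
\end{proof}

\section{Cubes in the Grothendieck group}
\label{sec:groth}

Characters identify the Grothendieck groups of modules for all $q\in\Omega$, and we use the same symbol for a module and its class.

\begin{thm}
  \label{thm:cubes}
  The identity $S_q^3V-\ext_q^3V=S^3V-\ext^3V$ holds for every module $V$ and every $q\in\Omega$.
\end{thm}

\begin{proof}
  Apply Lemma \ref{lem:index} to $a$ and $b$ on a weight space of $T_3$.
  The multiplicity of that weight in $S_q^3V-\ext_q^3V$ is $\frac12(\tr a+\tr b)$.
  By Remark \ref{rem:trace}, this equals its value at $q=1$.
\end{proof}

The underlying dimension count is the usual one for a quadratic algebra and its dual in degree three \cite{PP05}.
The bilinear form makes it available without any information about the spectrum of $\psi$, which the proof in \cite{CT14} requires.

\subsection{The lower cubes}

Let $S^3_\low V$ and $\ext^3_\low V$ be the modules without common constituents whose difference is $S^3V-\ext^3V=(S^2V-\ext^2V)V$.
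Zwicknagl's conjecture \cite[Conjecture 7.3]{Zwi09}, as formulated in \cite[\S 5]{CT14} and \cite[\S 3.6.5]{TS13}, says that
\[ S_q^3V=S^3_\low V\qquad\text{and}\qquad\ext_q^3V=\ext^3_\low V \]
when $\fg$ and $V$ are simple and $q$ is transcendental.
Zwicknagl observed that the simplicity assumptions are needed.
For $\fsl_2$ the conjecture holds by \cite[Theorem 2.35]{BZ08}.
There is no other simple Lie algebra for which it holds:

\begin{thm}
  \label{thm:low}
  Let $\fg$ be simple of rank at least two, let $\alpha_i,\alpha_j$ be adjacent simple roots, and let $V=V_\lambda$ with $\lambda=d_j\omega_i+d_i\omega_j$.
  Then $S_q^3V\ne S^3_\low V$ and $\ext_q^3V\ne\ext^3_\low V$ for every $q\in\Omega$.
\end{thm}

For $\fsl_3$ this is the adjoint representation.

\begin{proof}
  By Theorem \ref{thm:cubes} it suffices to treat the exterior cube.
  We show that $\mu=3\lambda-\alpha_i-\alpha_j$ is a weight of $\ext_q^3V$ but not of $\ext^3_\low V$.
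  Write $v=v_\lambda$.
  The weights $\lambda$, $\lambda-\alpha_i$, $\lambda-\alpha_j$, $\lambda-\alpha_i-\alpha_j$ of $V$ have multiplicities $1,1,1,2$.
  So, for every $q$, the sum of these weight spaces has the basis
  \begin{equation}
    \label{eq:basis}
    v,\quad F_iv,\quad F_jv,\quad F_iF_jv,\quad F_jF_iv.
  \end{equation}

  Classically, the $\mu$-weight space of $\ext^3V$ is spanned by the highest weight vector $v\wedge F_iv\wedge F_jv$.
  In $S^3V$ the weight $\mu$ has multiplicity three, the weights $\mu+\alpha_i$ and $\mu+\alpha_j$ have multiplicity one, and no other $\mu+\alpha_k$ occurs.
  So $S^3V$ also contains $V_\mu$.
  Hence $\mu$ is not a weight of $\ext^3_\low V$.

  Let $\pi$ permute the basis \eqref{eq:basis} by exchanging $i$ and $j$.
  Let it act diagonally on the weight spaces of $T_n$ of weights $n\lambda-\beta$, for $\beta\in\{0,\alpha_i,\alpha_j,\alpha_i+\alpha_j\}$.
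  Since $(\lambda\mid\alpha_i)=(\lambda\mid\alpha_j)$, the formula for $\Delta(F_i)$ shows that $\pi F_ix=F_j\pi x$ when $x$ has weight $n\lambda$ or $n\lambda-\alpha_j$.
  The same holds with $i$ and $j$ exchanged.

  By \eqref{eq:generate}, the four weight spaces of $T_2$ in question are generated from vectors $x\otimes v$ by such applications of $F_i$ and $F_j$.
  By \eqref{eq:hw}, $\pi\cR=\cR\pi$ on the vectors $x\otimes v$, and hence on these four weight spaces.
  The proof of Lemma \ref{lem:estimate} shows that $\sigma_{V,V}$ is a polynomial in $\cR_{V,V}$.
  Therefore $a$ and $b$ commute with $\pi$ on the $\mu$-weight space of $T_3$.

  Let $W$ be the $(-1)$-eigenspace of $\pi$ in this weight space.
  It has dimension six, and is spanned by the cyclic permutations of the tensors
  \[ (F_iF_j-F_jF_i)v\otimes v\otimes v\qquad\text{and}\qquad(F_iv\otimes F_jv-F_jv\otimes F_iv)\otimes v. \]
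  At $q=1$, a transposition has trace $1$ on the span of the first three and trace $-1$ on the span of the last three.
  By Remark \ref{rem:trace}, $a$ and $b$ have trace zero on $W$ for all $q$.
  So their fixed spaces in $W$ are three-dimensional.

  Both fixed spaces contain the nonzero vector $(F_iF_j-F_jF_i)(v\otimes v\otimes v)$, so they do not span $W$.
  It follows that $\ran(1+a)+\ran(1+b)$ does not contain the $\mu$-weight space of $T_3$.
  Hence $\mu$ is a weight of $\ext_q^3V$.
\end{proof}

\subsection{The Poisson closure}

There is a second conjectural description of $S_q^3V$.
Let $C\in\fg\otimes\fg$ be the Casimir tensor.
The invariant element $[C_{12},C_{23}]$ of $\ext^3\fg$ maps $\ext^3V$ to $S^3V$, and the \emph{Poisson closure} of $S(V)$ is the quotient by the ideal that the image generates \cite{BZ08,Zwi10}.
According to \cite[Conjecture 7.1]{Zwi09}, the algebra $S_q(V)$ is a flat deformation of this quotient for generic $q$.
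This was verified in \cite{Zwi10} for the even-dimensional simple $U_q(\fsl_2)$-modules.
Formula \eqref{eq:eigen} provides a counterexample.

\begin{prop}
  \label{prop:poisson}
  Let $\fg=\fsl_{10}$ and $V=V_\lambda$, with $\lambda=2\omega_1+\omega_3+\omega_5+\omega_7+\omega_9$.
  For transcendental $q$, the dimension of $S_q^3V$ is strictly smaller than that of the degree three component of the Poisson closure.
\end{prop}

\begin{proof}
  By \cite[Theorem 2.21]{BZ08}, the classical limit of $S_q(V)$ is a quotient of the Poisson closure.
  So it suffices to find one weight where the multiplicities differ.
  We use the weight space in \eqref{eq:eigen}, with $I=\{1,3,5,7,9\}$, and put $n(\eta)=\eta_3+\eta_5+\eta_7+\eta_9$.

  We have $ba=\psi^2$, so $S_q^3V=\ker(a-1)\cap\ker(\psi^2-1)$.
  For $q>0$, the multiplicity of our weight in $S_q^3V$ is therefore the number of sets $\{\eta,-\eta\}$ with
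  \[ \eta_1\theta(q^2)+n(\eta)\theta(q)\in\pi\bbZ. \]
  For large $q$ we have $0<\theta(q^2)-\pi/2<\theta(q)-\pi/2<\pi/10$, and then this condition means that $\eta_1=n(\eta)=0$.
  There are $10$ such sets.
  The kernel of a matrix over $\bbQ(\nu)$ has its smallest dimension at transcendental points, so for transcendental $q$ the multiplicity is at most $10$.

  Now let $q=1$.
  On the weight space $\bigotimes_{i\in I}\bbC^3$ we have
  \[ C_{12}=(\lambda\mid\lambda)+\sum_{i\in I}\ell_i\bigl(\tau_{12}^{(i)}-1\bigr), \]
  where $\tau_{12}^{(i)}$ exchanges $x_1$ and $x_2$ in the $i$th factor, and similarly for $C_{23}$.
  On $\bbC^3$ we have $[\tau_{12},\tau_{23}]=\pm(\psi-\psi^{-1})$.
  So $[C_{12},C_{23}]$ multiplies $w_\eta$ by a fixed nonzero constant times $\sum_i\ell_i^2\eta_i=4\eta_1+n(\eta)$.

  The weight spaces of $S^3V$ and $\ext^3V$ are spanned by the vectors $w_\eta+w_{-\eta}$ and $w_\eta-w_{-\eta}$ respectively, where $3$ divides $\eta_1+n(\eta)$.
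  The multiplicity in the Poisson closure is thus the number of such sets $\{\eta,-\eta\}$ with $4\eta_1+n(\eta)=0$.
  These are the previous $10$ together with $\pm(1,-1,-1,-1,-1)$, so the multiplicity is $11$.
\end{proof}

\end{document}
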